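\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathfrak e}
\newcommand{\Co}{\mathcal C}
\newcommand{\Ci}{\underline{\mathcal C}}
\newcommand{\R}{\mathcal R}
\newcommand{\Lb}{\underline L}
\newcommand{\pu}{\partial_u}
\newcommand{\pv}{\partial_v}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal threshold for trapped surface formation]{The optimal mass threshold for trapped surface formation in the spherically symmetric Einstein-Maxwell-charged scalar field system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much mass a shell of relative width $\delta$ must carry in order to force a trapped surface in the spherically symmetric Einstein-Maxwell-charged scalar field system. If the incoming cone is not supercharged, the threshold is $\delta(\frac12\ln\frac1\delta-\frac14\ln\ln\frac1\delta+O(1))$. The same formula holds with no condition on the charge when the width is measured in the tortoise coordinate. In terms of the areal width, the threshold for unrestricted charge rises to order $\sqrt{\delta\ln(1/\delta)}$. We construct matching examples. In particular, the logarithm in Christodoulou's criterion cannot be removed.
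\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In \cite{C91}, Christodoulou proved that a spherically symmetric scalar field forms a trapped surface once a thin shell contains enough mass, whatever the field does inside the shell. This criterion is a main step in his proof of weak cosmic censorship \cite{C99}. An and Lim \cite{AL} extended it to the Einstein-Maxwell-charged scalar field system
\begin{gather*}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi T_{\mu\nu},\qquad D^\mu D_\mu\phi=0,\qquad \nabla^\nu F_{\mu\nu}=4\pi\e\im(\bar\phi D_\mu\phi),\\
T_{\mu\nu}=\re(D_\mu\phi\overline{D_\nu\phi})-\tfrac12g_{\mu\nu}D^\alpha\phi\overline{D_\alpha\phi}+\tfrac1{4\pi}\big(F_{\alpha\mu}F^\alpha{}_\nu-\tfrac14g_{\mu\nu}F^{\alpha\beta}F_{\alpha\beta}\big),
\end{gather*}
where $F=dA$ and $D=\nabla+i\e A$. Their bound loses a small power of the width. An and Tan \cite{AT} removed this loss in their work on cosmic censorship. Related criteria are due to Costa \cite{Co} for a positive cosmological constant, and to Athanasiou, Mondal and Yau \cite{AMY} for Yang-Mills fields. For short pulse data without symmetry, see An-Luk \cite{ALuk} and, in the charged case, Shen-Wan \cite{SW}.

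These results give sufficient conditions. Here we ask for the exact threshold, and for the way it depends on the charge.

\subsection{The Main Result}
We write the metric as $-\Omega^2dudv+r^2g_{\mathbb S^2}$. The Hawking mass and the charge are
\[
m=\tfrac r2(1+4\Omega^{-2}\pu r\,\pv r),\qquad Q=2r^2\Omega^{-2}F_{uv}.
\]
A sphere is \emph{trapped} if $\pu r<0$ and $\pv r<0$. Smooth characteristic data are given on $\Co=\{u_0\}\times[v_1,v_2]$ and $\Ci=[u_0,0)\times\{v_1\}$, and we put $\R=[u_0,0)\times[v_1,v_2]$. We call the data \emph{admissible} if
\[
\pu r<0<\pv r\ \text{ on }\Co,\qquad m\ge0\ \text{ on }\Ci,\qquad r(u,v_1)\to0\ \text{ as }u\to0.
\]
The sign of $m$ is automatic in a spacetime with a regular center and $\pu r<0$, which is the setting of \cite{C91,AL,AT}. A subscript $j\in\{1,2\}$ denotes restriction to $v=v_j$. At $u=u_0$ we define
\[
\eta_0=\frac{2(m_2-m_1)}{r_2},\qquad \delta_0=\frac{r_2}{r_1}-1,\qquad h_0=\frac1{r_1}\int_{\Co}\frac{dr}{1-2m/r}.
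\]
The first two are the mass input and the width of \cite[Section 2]{AL}. The third, $h_0\ge\delta_0$, is the width in the tortoise coordinate. We recall the earlier criteria.

\begin{theorem}[Christodoulou \cite{C91}; see {\cite[Theorem 1.1]{AL}}]\label{chr}
For a real scalar field with $Q=0$ and small $\delta_0$, a trapped surface forms if $\eta_0>\frac{\delta_0}{(1+\delta_0)^2}\big(\ln\frac1{2\delta_0}+5-\delta_0\big)$.
\end{theorem}

\begin{theorem}[An-Lim {\cite[Theorem 1.3]{AL}}]\label{al}
Let $0<\omega<\frac23$. Suppose that $\epsilon=\sup_{\Co\cup\Ci}Q^2/r^2<1$, that $m\ge|Q|$ on $\Ci$, and that $v_2-v_1$ is small in terms of $\omega,\epsilon,\e,r_2(u_0)$ and the size of $\phi$ along $\Ci$. Then a trapped surface forms if
\[
\eta_0>\max\Big\{\frac{13\epsilon}\omega,\ \frac{9\,\delta_0^{1-\omega/2}}{2^{1+\omega/2}(1+\delta_0)^2}\Big\}+g_\omega(\delta_0),
\]
where $g_\omega$ is an explicit function of order $\delta_0^{1-\omega/2}$.
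\end{theorem}

An and Tan \cite{AT} reach the order $\delta_0\ln(1/\delta_0)$ of Theorem \ref{chr} in the charged case. They work in a small region near the center, where their estimates make $Q^2/r^2$ small compared with $m/r$. To our knowledge it was not known, even for $Q=0$, whether the logarithm is needed.

To state our results, set
\[
\Theta(x)=\frac12\ln\frac1x-\frac14\ln\ln\frac1x,\qquad
\Lambda=1+\sup_{\Co}\Big(\frac{Q^2}{r^2}+\e^2r^2(1+|\phi|^2)\Big).
\]
The number $\Lambda$ is scale invariant and does not involve the incoming cone.

\begin{theorem}[Main Theorem]\label{main}
There is a universal constant $C_*$ with the following property. For every $\e\in\mathbb R$ and all admissible data, each of the conditions below implies that a trapped surface forms in $\R$.
\begin{enumerate}
\item[(i)] $h_0<1$ and $\eta_0\ge h_0\big(\Theta(h_0)+C_*\Lambda^2\big)$.
\item[(ii)] $Q^2\le mr$ on $\Ci$, $\delta_0<1$ and $\eta_0\ge\delta_0\big(\Theta(\delta_0)+C_*\Lambda^2\big)$.
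\item[(iii)] $\delta_0<1$ and $\eta_0^2\ge\delta_0\big(\frac12\ln\frac1{\delta_0}+C_*\Lambda^2\big)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{opt}
There are universal constants $c,C>0$ and families of admissible data as follows. Each development covers $\R$ and has $\pv r>0$ everywhere.
\begin{enumerate}
\item[(a)] For every $\e$, there is a family with $Q=0$, $\Lambda\le2$, $h_0\to0$, and
\[
\eta_0\ge h_0(\Theta(h_0)-C),\qquad \eta_0\ge\delta_0(\Theta(\delta_0)-C).
\]
Here $\Co$ extends back to a regular center, and the whole domain of dependence of the extended cone is regular, with $2m/r\le\frac1{100}$.
\item[(b)] For $\e\ne0$ and every $N\ge1$, there is a family with $cN^2\le\Lambda\le CN^2$, $h_0\to0$, and $\eta_0\ge h_0(\Theta(h_0)+c\Lambda^2-C)$.
\item[(c)] For $\e\ne0$ and every $\varepsilon>0$, there is a family with $\Lambda$ bounded, $\delta_0\to0$, and $\eta_0^2\ge(\frac12-\varepsilon)\delta_0\ln\frac1{\delta_0}$.
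\end{enumerate}
\end{theorem}

\begin{remark}
By (a), both coefficients of $\Theta$ in (i) and (ii) are optimal. Thus the best leading constant in Theorem \ref{chr} is $\frac12$. It also follows that the criterion $\eta_0>\frac92\delta_0$, proved in \cite[Theorem 1.2]{AL} for flat incoming data, has no analogue for general data. By (b), the third term in (i) has the right dependence on $\Lambda$. By (c), the charge condition cannot be dropped from (ii), and $\frac12$ is the best constant in (iii) that is independent of $\Lambda$.
\end{remark}

\begin{remark}\label{compare}
On an untrapped cone, $m\ge|Q|$ implies $Q^2\le mr$. So (ii) weakens the charge hypothesis of Theorem \ref{al}. It also removes the loss $\delta_0^{-\omega/2}$, the term $13\epsilon/\omega$, the bound on $\phi$ along $\Ci$, and the separate smallness conditions on $v_2-v_1$. For fixed $\omega,\Lambda$ and small $\delta_0$ it contains Theorem \ref{al}; see Remark \ref{location} for the position of the trapped surface. We do not claim this inclusion when $\Lambda$ grows like a power of $1/\delta_0$. The Appendix gives a criterion that has explicit constants and is linear in $\Lambda$.
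\end{remark}

\begin{remark}
In (b) and (c) the cone $\Ci$ ends at a regular center. Unlike in (a), we do not continue the solution to the past of $\Ci$. These two statements therefore show optimality in the class of admissible data.
\end{remark}

\section{Preliminaries and Set-up}

Put $\psi=\sqrt{4\pi}\,\phi$ and choose the gauge $A_v=0$. The system consists of a wave equation for $\ln\Omega$ and the following equations (see \cite{Ko,AT}):
\begin{gather}
\pv(r\pu r)=-\tfrac14\Omega^2(1-Q^2/r^2),\qquad \pv A_u=-\Omega^2Q/(2r^2),\nonumber\\
\pu(\Omega^{-2}\pu r)=-r\Omega^{-2}|D_u\psi|^2,\qquad \pv(\Omega^{-2}\pv r)=-r\Omega^{-2}|\pv\psi|^2,\label{ray}\\
D_u(r\pv\psi)+\pv r\,D_u\psi=\frac{i\e\Omega^2Q\psi}{4r}=-\pv(rD_u\psi)-\pu r\,\pv\psi,\nonumber\\
\pu Q=\e r^2\im(\bar\psi D_u\psi),\qquad \pv Q=-\e r^2\im(\bar\psi\,\pv\psi).\nonumber
\end{gather}
Where $\pu r<0$, define
\[
\mu=\frac{2m}r,\quad q=\frac Qr,\quad \kappa=\frac{\Omega^2}{-4\pu r},\quad \zeta=\frac{rD_u\psi}{\pu r},\quad w=\frac{r\pv\psi}\kappa.
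\]
Then $\pv r=(1-\mu)\kappa$. Let $L=\frac r\kappa\pv$ and $\Lb=\frac r{-\pu r}\pu$, with $D_u$ in place of $\pu$ when $\Lb$ acts on $\psi$ or $w$. The equations become
\begin{equation}\label{eqs}
\begin{aligned}
\Lb\ln r&=-1, & L\ln r&=1-\mu,\\
\Lb\ln\kappa&=-|\zeta|^2, & L\ln(-\pu r)&=\mu-q^2,\\
\Lb\psi&=-\zeta, & L\psi&=w,\\
\Lb\mu&=\mu-q^2-(1-\mu)|\zeta|^2,\quad & L\mu&=|w|^2-(1-\mu)(\mu-q^2),\\
\Lb q&=q-\e r\im(\bar\psi\zeta), & Lq&=-(1-\mu)q-\e r\im(\bar\psi w),\\
\Lb w&=|\zeta|^2w+(1-\mu)\zeta+i\e Q\psi, & L\zeta&=-w-(\mu-q^2)\zeta+i\e Q\psi.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{mass}
2\pv m=\kappa|w|^2+q^2\pv r,\qquad 2\Lb m=-rq^2-r(1-\mu)|\zeta|^2.
\end{equation}

We use Kommemi's extension principle \cite[Theorem 1.8]{Ko}. Suppose that the development contains a closed characteristic rectangle minus its future corner, that this set has finite volume, and that $r$ lies between two positive constants on it. Then the development also contains the corner.

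\begin{lemma}\label{exist}
Let $u'<0$. If the development of admissible data has no trapped surface with $u\le u'$, then it covers $[u_0,u']\times[v_1,v_2]$, and there $\pu r<0$ and $0\le\mu\le1$.
\end{lemma}
\begin{proof}
By \eqref{ray}, $\pu r<0$. Hence $\pv r\ge0$ and $\mu\le1$. By \eqref{mass}, $m\ge m_1\ge0$. Moreover $r_1(u')\le r\le r_2(u_0)$. Since $\kappa$ is nonincreasing in $u$, we have $\iint\Omega^2dudv\le4r_2(u_0)\int\kappa(u_0,v)dv$. The extension principle applies.
\end{proof}

On each segment $\{u\}\times[v_1,v_2]$ we use the measure $d\tau=\kappa\,dv/r_1$, so that $\partial_\tau=\frac{r_1}rL$. Set
\[
h=\int d\tau,\qquad \delta=\int(1-\mu)d\tau=\frac{r_2}{r_1}-1,\qquad \xi=\int|w|^2d\tau .
\]
A subscript $0$ denotes the value at $u=u_0$. The quantity $\xi$ is the scalar field part of the mass input; it corresponds to the reduced mass ratio of \cite{AT}. By \eqref{mass}, in the absence of trapped surfaces,
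\begin{equation}\label{basic}
\xi\le1+\delta\le1+h,\qquad \eta_0-\Lambda\delta_0\le\xi_0\le(1+\delta_0)\eta_0 .
\end{equation}
Our time variable is $s=\ln(r_1(u_0)/r_1(u))\in[0,\infty)$, and a dot denotes $d/ds$. The letters $c,C$ denote positive universal constants.

\section{A Trapped Surface Formation Criterion for the Charged Scalar Field}

\subsection{Outline}
As in \cite{C91}, we assume that no trapped surface forms and show that the mass in the strip grows too fast. The constant $\frac12$ comes from the equation for $w$. When $Q=0$, it gives
\[
\Lb|w|^2\ge2|\zeta|^2|w|^2-2|\zeta||w|\ge-\tfrac12 .
\]
So the outgoing radiation $\zeta$ can lower the energy density of the shell by at most $\frac12$ per unit of $s$, and the shell needs a time of about $\ln(1/h_0)$ to reach the center. To obtain the next term, and to control the charge, we construct an almost monotone quantity. Following \cite{AT}, we differentiate the reduced mass under the integral sign. As in \cite{LL}, we compare the solution in the strip with its values on $\Ci$.

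Two cases are treated together. In \emph{Case A} the data are arbitrary and we set $a\equiv0$. In \emph{Case B} we assume $Q^2\le mr$ on $\Ci$ and set $a=e^{-s/6}$. Define
\[
\Delta=a\delta+(1-a)h,\qquad b=\frac{a(h-\delta)}\Delta,\qquad X=\frac\xi\Delta .
\]
Thus $\Delta_0=h_0$ in Case A and $\Delta_0=\delta_0$ in Case B. In both cases
\begin{equation}\label{b}
\delta\le\Delta\le h=(1+b)\Delta,\qquad 0\le b\le\frac a{1-a},\qquad \int\sqrt b\,ds\le6\pi .
\end{equation}
The theorem will follow from the next proposition, in which $\Lambda$ may be replaced by any larger number.

\begin{proposition}\label{key}
There is a universal $M\ge2$ such that, in either case, a trapped surface forms in $\R$ if
\[
X_0\ge M\Lambda^2,\qquad 2X_0-\tfrac12\ln X_0+\ln\xi_0\ge M\Lambda^2,\qquad \Lambda h_0\le2/M .
\]
\end{proposition}

In Case A the third condition follows from the first and \eqref{basic}. Until the proposition is proved, we assume that there is no trapped surface, so that Lemma \ref{exist} applies.

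\subsection{Estimates for $Q$ and $\phi$ along $\Ci$}
Put $z_1=|\zeta_1|$ and
\[
P(s)=5\sqrt\Lambda\,\exp\int_0^s\Big(\frac{z_1^2}{18}-\frac12\Big)ds',\qquad p=1+P^2 .
\]

\begin{lemma}\label{cone}
We have $|\e|r_1(3+|\psi_1|)\le P$, $\ |\dot q_1-q_1|\le Pz_1$, and $q_1^2\le9p$.
\end{lemma}
\begin{proof}
The first inequality holds at $s=0$. It persists because
\[
\frac d{ds}\ln\big(r_1(3+|\psi_1|)\big)\le\frac{z_1}3-1\le\frac{z_1^2}{18}-\frac12 .
\]
The second then follows from \eqref{eqs}. For the third, let $H=q_1^2+4\mu_1-9P^2$. Using $\dot\mu_1\le1-q_1^2$, we find
\[
\dot H\le(3q_1^2+P^2z_1^2)+(4-4q_1^2)-(P^2z_1^2-9P^2)\le8-H .
\]
Since $H(0)\le4$, we have $H\le8$. The claim follows because $\mu_1\ge0$.
\end{proof}

\subsection{Estimates across the strip}
Define
\begin{gather*}
n=\frac{\pu r/r}{\pu r_1/r_1},\qquad z=\min_v\sqrt n\,|\zeta|,\qquad \bar z=\max_v\sqrt n\,|\zeta|,\\
\sigma=1-\mu_1,\qquad J=P|q_1|\sqrt X,\qquad \mathcal F=(\dot\xi-\xi)/\Delta .
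\end{gather*}
At fixed $v$ we have $d/ds=n\Lb$. Note that $z\le z_1\le\bar z$.

\begin{lemma}\label{strip}
There is a universal $c_0>0$ such that, whenever $ph\le c_0$,
\begin{gather}
\bar z\le(1+Cph)z+C(\sqrt{\xi h}+ph),\qquad \bar z^2\le2z^2+1,\label{zbar}\\
\dot h\le(1-z^2)h,\qquad \dot\Delta\le\big(1-(1-a)z^2-\tfrac16b\big)\Delta,\label{width}\\
\mathcal F\ge z^2X-2(1+Cph)\,j\,\bar z\sqrt X-C\big(J\sqrt{1+b}+P^2hX\big),\label{F}
\end{gather}
where $j=\min\{1,\sigma+h+a\}$.
\end{lemma}
\begin{proof}
We have $\xi\le2$ and $|\psi-\psi_1|\le\int|w|d\tau\le\sqrt{\xi h}\le1$. So $|\e|r_1|\psi|\le P$ across the strip, by Lemma \ref{cone}. Integrating $\pv Q$ gives
\begin{equation}\label{q}
|q|\le\frac{|Q_1|}r+P\int_{v_1}^v|w|d\tau\le|q_1|+P\sqrt{\xi h}.
\end{equation}
Hence $q^2\le Cp$ and
\begin{equation}\label{force}
|\e Q\psi|\le2P|q_1|+2P^2\sqrt{\xi h}\le Cp .
\end{equation}
By \eqref{eqs}, $|\partial_\tau\ln n|\le Cp$ and $|\partial_\tau\zeta|\le|w|+Cp|\zeta|+Cp$. Therefore $n=1+O(ph)$, and Gronwall's inequality between any two points of the segment gives \eqref{zbar}.

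The $s$-derivative of $d\tau$ is $(1-n|\zeta|^2)d\tau$. This proves the bound for $\dot h$, and with it \eqref{width} in Case A. In Case B we have $Q_1^2/r^2\le\mu/2$, and $\int_{v_1}^v|w|d\tau\le\sqrt{2h\mu}$ by \eqref{mass}. For small $c_0$, \eqref{q} thus gives $q^2\le\frac35\mu$ across the strip. Consequently
\[
\dot\delta=\delta+1-\frac{\pu r_2}{\pu r_1}\le\delta-\ln\frac{\pu r_2}{\pu r_1}=\delta-\int\frac{r_1}r(\mu-q^2)d\tau\le\delta-\frac13(h-\delta).
\]
Inserting this in $\dot\Delta=a\dot\delta+(1-a)\dot h+\frac a6(h-\delta)$ proves \eqref{width}.

Finally, the equation for $w$ gives
\[
\dot\xi-\xi=\int n\Big(|\zeta|^2|w|^2+2(1-\mu)\re(\bar w\zeta)+2\re(i\e Q\psi\bar w)\Big)d\tau .
\]
Let $\bar\sigma=\max_v(1-\mu)$. Since $m\ge m_1$, we have $\bar\sigma\le\min\{1,\sigma+h\}$. Also $\delta\le\Delta$, and $\delta\le a\delta+(1-a)\bar\sigma h\le(a+\bar\sigma)\Delta$. It follows that
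\[
\int(1-\mu)^2d\tau\le\bar\sigma\delta\le j^2\Delta .
\]
Now \eqref{F} follows from the Cauchy-Schwarz inequality, \eqref{force} and $h=(1+b)\Delta$.
\end{proof}

\subsection{An almost monotone quantity}
Let $K$ be a large universal constant. On an interval $[0,S]$ we make the bootstrap assumptions
\begin{equation}\label{boot}
X\ge Kp^2,\qquad 3X\ge\ln(1/\xi),\qquad ph\le K^{-1/2}.
\end{equation}
All constants $C$ below are independent of $K$ and $M$. By Lemma \ref{cone}, $J\le3p\sqrt X\le3X/\sqrt K$.

\begin{lemma}\label{crude}
Under \eqref{boot}, for $0\le s\le S$,
\begin{gather}
\xi(s)\le Ce^{-\frac78(S-s)},\qquad \int_0^S(\xi+a+X^{-2})ds\le C,\label{int}\\
\frac{\dot X}X\ge\frac78z^2-\frac14,\qquad \frac d{ds}\ln\frac{P^2}X\le-\frac12,\qquad \frac d{ds}\ln\frac{P^4}X\le-\frac12 .\label{PX}
\end{gather}
\end{lemma}
\begin{proof}
Divide \eqref{F} by $X$ and use $\bar z\le C(1+z)$. For large $K$ we get
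\[
\dot\xi/\xi\ge\tfrac78(1+z^2)-\tfrac18\sqrt b .
\]
We integrate from $s$ to $S$, using \eqref{b} and $\xi(S)\le2$, to obtain the first bound. The second follows since $X\ge\max\{1,\frac13\ln(1/\xi)\}$. Combining the last display with \eqref{width} gives the bound for $\dot X/X$. The other two bounds follow from
\begin{equation}\label{P}
\frac d{ds}\ln P^2=\frac{z_1^2}9-1\le\frac29z^2-\frac89 .\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lyap}
There are universal constants $C_1,C_2$ such that, under \eqref{boot},
\[
\Psi=2X-\tfrac12\ln X+\ln\xi+\sigma^2+3C_1J-C_2(P^2+P^4)
\]
satisfies $\dot\Psi\ge-C_1(\xi+a+X^{-2})$ almost everywhere on $[0,S]$.
\end{lemma}
\begin{proof}
Put
\[
Y=z\sqrt X,\qquad y=2Y-\sigma,\qquad G=y^2+bX,\qquad \mathcal E=J+P^2+\xi+a .
\]
The term $G$ will appear with a good sign. Note that $Y\le\frac12(1+|y|)$.

\emph{Step 1: the error terms in \eqref{F}.} Since $hX=\xi(1+b)$ and $p\le\sqrt X$, both $\sqrt X\,ph$ and $\sqrt{X\xi h}$ are at most $C(\xi+b)$. Hence
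\begin{equation}\label{zX}
\bar z\sqrt X\le(1+Cph)Y+C(\xi+b),
\end{equation}
and \eqref{F} becomes
\[
\mathcal F\ge Y^2-2\sigma Y-C\big((ph+a)Y+J\sqrt b+pb+\mathcal E\big).
\]
For any $\varepsilon>0$ we have $(ph+a)Y\le\varepsilon y^2+C_\varepsilon(\xi+b+a)$. If $b\ne0$ we are in Case B, so $|q_1|\le1$ and $J\sqrt b\le\varepsilon bX+C_\varepsilon P^2$. Also $b\le pb\le bX/K$. Choosing $\varepsilon$ small and then $K$ large, we obtain
\begin{equation}\label{F2}
\mathcal F\ge Y^2-2\sigma Y-\tfrac1{100}G-C\mathcal E .
\end{equation}

\emph{Step 2: the first four terms of $\Psi$.} By \eqref{width}, $\dot X\ge\mathcal F+(1-a)Y^2+\frac16bX$. We use $4Y^2-4\sigma Y=y^2-\sigma^2$ and $2aY^2\le\frac34y^2+\frac32a$ to get
\[
2\dot X\ge\tfrac15G-\sigma^2-C\mathcal E .
\]
Since $Y^2-2\sigma Y=\frac14y^2-\frac12\sigma y-\frac34\sigma^2$, \eqref{F2} also gives
\[
\frac d{ds}\ln\xi=1+\frac{\mathcal F}X\ge1-\frac3{4X}-\frac{|y|+G}X-C\mathcal E .
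\]
The equation for $\mu$, together with $z_1^2\ge Y^2/X\ge(\sigma^2-2|y|)/(4X)$, gives
\[
\frac d{ds}\sigma^2\ge-2\sigma\mu_1+2\sigma^2z_1^2\ge-2\sigma\mu_1+\frac{\sigma^4}{2X}-\frac{|y|}X .
\]
Let $\Phi=2X-\frac12\ln X+\ln\xi+\sigma^2$. Multiply the first of these three inequalities by $1-\frac1{4X}$ and add the other two. This yields
\[
\dot\Phi\ge\tfrac16G+(1-\sigma^2-2\sigma\mu_1)+\frac{\sigma^2+2\sigma^4-3}{4X}-\frac{2|y|}X-C\mathcal E .
\]
The term in parentheses equals $\mu_1^2$, and $\sigma^2+2\sigma^4-3\ge-10\mu_1$. Young's inequality now gives a universal $C_1$ with
\begin{equation}\label{Phi}
\dot\Phi\ge\tfrac18G-C_1(\mathcal E+X^{-2}).
\end{equation}

\emph{Step 3: the charge terms.} We have $\dot P\ge-\frac12P$, $\dot X\ge-\frac14X$ and $\frac d{ds}|q_1|\ge|q_1|-Pz_1$. With \eqref{zX}, these give
\[
\dot J\ge\tfrac38J-P^2z_1\sqrt X\ge\tfrac38J-CP^2(1+|y|+b).
\]
Writing $\Pi=P^2+P^4$, we deduce that $3C_1\dot J\ge C_1J-\frac1{16}G-C\Pi$. Next, $z^2\Pi=Y^2\Pi/X\le(\Pi+y^2)/K$. So \eqref{P} gives $\dot\Pi\le-\frac12\Pi+G/K$. We add these inequalities to \eqref{Phi}. The lemma follows on choosing $C_2$ large and then $K\ge16C_2$.
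\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $K$ and take $M$ much larger than $K$. Since $p(0)\le26\Lambda$, the inequalities \eqref{boot} hold strictly at $s=0$. Suppose that they hold on $[0,S]$. We show that they hold strictly there.

For large $K$ we have $\Psi\le3X+\ln\xi$. By Lemma \ref{lyap} and \eqref{int},
\begin{equation}\label{close}
3X+\ln\xi\ge\Psi(0)-C\ge(M-C)\Lambda^2\ge M/2 .
\end{equation}
This improves the second assumption and shows that $X\ge M/7$. By \eqref{PX}, $P^4/X\le625/M$. So $X\ge cMp^2$, which improves the first assumption.

In Case A, and in Case B for $s\ge1$, we have $1+b\le7$. Then $ph=\xi(1+b)p/X\le14/K$. For $s\le1$, \eqref{width} and \eqref{P} show that $ph\le e\,p(0)h_0\le C/M$. This improves the third assumption.

By continuity, \eqref{boot} holds on $[0,S]$ for every $S$. Then \eqref{int} gives $0<\xi_0\le Ce^{-7S/8}$ for every $S$, a contradiction.
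\end{proof}

\subsection{The proof of Theorem \ref{main}}
We begin with two observations. First, let $0<x<1$, $D\ge1$ and $\bar X=\Theta(x)+D$. Since $\Theta(x)\ge\frac14\ln\frac1x$,
\begin{equation}\label{elem}
X\ge\bar X,\ \ \xi\ge x\bar X\quad\Longrightarrow\quad X\ge D,\ \ 2X-\tfrac12\ln X+\ln\xi\ge D .
\end{equation}
Indeed, the last expression is at least $2\bar X+\frac12\ln\bar X+\ln x\ge2D-\ln2$.

Second, on $\Co$ put $I(v)=\int_v^{v_2}|w|^2d\tau$. By \eqref{mass}, $2m\le r_2-r_1I$, and hence
\begin{equation}\label{gap}
(1+\delta_0)(1-\mu)\ge I-\delta_0 .
\end{equation}

\emph{Proof of (i).} By \eqref{basic}, $\xi_0\ge h_0(\Theta(h_0)+(C_*-1)\Lambda^2)$. Apply \eqref{elem} and Proposition \ref{key} in Case A.

\emph{Proof of (ii).} Let $C_*\ge2M+2$. By \eqref{basic}, there is $v'\in(v_1,v_2)$ with $I(v')=(1+M\Lambda)\delta_0$. We restrict the data to $[v_1,v']$ and mark the new quantities with a prime. By \eqref{gap}, $1-\mu\ge M\Lambda\delta_0/2$ on this interval, so $\Lambda h_0'\le2/M$. Moreover $\delta_0'\le\delta_0$ and $\xi_0'\ge\delta_0(\Theta(\delta_0)+M\Lambda^2)$. Apply \eqref{elem} with $x=\delta_0$, and Proposition \ref{key} in Case B.

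\emph{Proof of (iii).} Suppose that no trapped surface forms. For $0<x\le\xi_0$, let $H(x)$ be the $\tau$-length of the shortest segment $[v_1,v']$ of $\Co$ on which $\int|w|^2d\tau=x$. The hypotheses of Proposition \ref{key} in Case A fail for this segment. Thus $X=x/H(x)$ satisfies $X<M\Lambda^2$ or $2X-\frac12\ln X<\ln\frac1x+M\Lambda^2$. In both cases
\[
\frac x{H(x)}\le\Xi(x):=\tfrac12\ell(x)+\tfrac14\ln\ell(x)+C\Lambda^2,\qquad \ell(x)=2+\ln\tfrac1x\ge1 .
\]
Let $0<x_0\le\xi_0-\delta_0$. By Fubini's theorem and \eqref{gap},
\[
\int_0^{x_0}\frac{x\,dx}{\Xi(x)}\le\int_0^{\xi_0-\delta_0}H(x)dx=\int(I-\delta_0)_+d\tau\le\delta_0(1+\delta_0).
\]
Since $\Xi(x)\le\Xi(x_0)+\ln(x_0/x)$, we have $\int_0^{x_0}x\,\Xi\,dx\le\frac14x_0^2(2\Xi(x_0)+1)$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{x0}
x_0^2\le\delta_0(1+\delta_0)(2\Xi(x_0)+1).
\end{equation}
Put $R=\frac12\ln\frac1{\delta_0}+C_*\Lambda^2$, so that $\delta_0R\le\eta_0^2\le1$. By \eqref{basic} we may take $x_0=\sqrt{\delta_0R}-2\Lambda\delta_0$, which is at least $\frac12\sqrt{\delta_0R}$ when $C_*\ge16$. Then
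\[
\frac{x_0^2}{\delta_0(1+\delta_0)}\ge R-4\Lambda-1,\qquad \ell(x_0)\le3+\tfrac12\ln\tfrac1{\delta_0}-\tfrac12\ln R\le R .
\]
So \eqref{x0} gives $R\le\frac12\ln\frac1{\delta_0}+C\Lambda^2$, with $C$ independent of $C_*$. For large $C_*$ this is a contradiction. \qed

\begin{remark}\label{location}
Suppose that $Q^2\le mr$ on $\Ci$ and $\eta_0\ge(\frac12+\varepsilon)\delta_0\ln\frac1{\delta_0}$, with $\delta_0$ small in terms of $\varepsilon$ and $\Lambda$. Run the proof of (ii) on an interval $[0,S]$ without trapped surfaces. Then \eqref{close} gives $X\ge c\varepsilon\ln\frac1{\delta_0}$, and \eqref{int} gives $S\le2\ln\frac1{\delta_0}$. From \eqref{zbar}, \eqref{F} and \eqref{PX} we get
\[
\dot\xi/\xi\ge1-C(X^{-1}+\xi+\sqrt b+e^{-s/4}).
\]
Hence $S\le\ln\frac1{\eta_0}+C(1+\varepsilon^{-1})$, and a trapped surface appears while $r_1\ge c_\varepsilon\eta_0r_1(u_0)$. This is earlier than the time $u_*$ of \cite{AL}, which is defined by $r_2(u_*)=3\delta_0r_1(u_0)$.
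\end{remark}

\section{Optimality of the Criterion}

We construct the examples backwards in time, starting from flat space. On the past cone of the singular point, Christodoulou's self-similar solutions \cite{C94} have $r\partial_r\phi$ constant. We let this quantity vary slowly, at the rate that makes the inequality in the Outline nearly an equality.

\subsection{The data on an incoming cone}
Fix a smooth $k_0(t)\ge0$ with $k_0,|k_0'|\le\frac1{20}$, such that $k_0=0$ for $t\le1$ and $k_0=(2t)^{-1/2}$ for $t\ge t_*$. Fix a smooth $f\not\equiv0$ supported in $[-2,-1]$, with $0\le f\le1$. The parameters are $N\ge0$, $\gamma\in[0,\frac15]$ and $T$, where $T$ is large in terms of $N$. Constants are independent of all three, and $o(1)$ refers to $T\to\infty$ with $N$ fixed. Set
\[
k(t)=k_0(t)+\gamma f(t-T)\le\tfrac14,\qquad \e=Ne^{-T}.
\]
Scaling and complex conjugation convert any nonzero $\e$ into any other, and they preserve $\eta_0,\delta_0,h_0,\Lambda$.

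On the cone $v=v_2:=0$ we prescribe, for $t\le T$,
\[
r=-u=e^t,\qquad A_u=0,\qquad \psi=i+\int_t^Tk .
\]
In the triangle $-1\le u\le v\le0$ we take Minkowski space, with $r=v-u$, $\kappa=1$ and constant $\psi$. Along $v=0$ we have $\zeta=-k$. With a prime denoting $d/dt$, \eqref{eqs} reads
\begin{equation}\label{ode}
\begin{gathered}
\kappa'=k^2\kappa,\qquad Q'=\e r^2k,\qquad \mu'=-\mu+q^2+(1-\mu)k^2,\\
(\kappa w)'=\kappa\big((1-\mu)k-i\e Q\psi\big),
\end{gathered}
\end{equation}
with $\kappa=1$ and $Q=\mu=w=0$ at $t=0$. It follows that
\begin{equation}\label{qode}
0\le q\le CNe^{t-T}\big((1+t)^{-1/2}+\gamma\mathbf 1_{t\ge T-2}\big),\qquad 0\le\mu\le\tfrac1{16}+\sup_{[0,t]}q^2 .
\end{equation}
Also $|\e r\psi|\le CNe^{(t-T)/2}$ and $|w|\le\frac t4+CN^2e^{t-T}$. Hence, on $v=0$ and for $0\le t\le T$,
\begin{equation}\label{poly}
\mu,\ q,\ |w|,\ \e r,\ |\e r\psi|\le1+t .
\end{equation}

\subsection{The solution in a strip}

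\begin{lemma}\label{back}
There is a universal $v_*\in(0,\frac12)$ such that the solution extends smoothly to $[-e^T,-1]\times[-v_*,0]$, with $\pu r<0$. There, with $t=\ln(-u)$,
\[
|\ln(\kappa/\kappa_2)|+\kappa_2|w-w_2|\le1,
\]
and $\ln r,\mu,q,\e r,\e r\psi$ differ from their values on $v=0$ by at most $e^{-3t/4}$.
\end{lemma}
\begin{proof}
Let $n=-r_2\pu r/r$ and $\alpha=\e r_2A_u$, and put
\[
U=(\ln r,\ln n,\mu,q,\zeta,\e r,\e r\psi,\alpha).
\]
We solve towards the past from $\{v=0\}\cup\{u=-1\}$. As a bootstrap assumption, suppose that $|U-U_2|$, $|w-w_2|$ and $|\ln(\kappa/\kappa_2)|$ are at most $1$. By \eqref{eqs}, \eqref{poly} and $L\alpha=-2n\e Q$, we have $|LU|\le C(1+t)^3$. Since $\kappa_2\le e^{t/16}$, integration in $v$ gives $|U-U_2|\le Cv_*e^{-3t/4}$.

At fixed $v$ we have
\[
\partial_t\ln\kappa=n|\zeta|^2,\qquad \partial_tw=i\alpha w-n\big(|\zeta|^2w+(1-\mu)\zeta+i\e Q\psi\big).
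\]
Subtracting the same equations on $v=0$ gives
\[
|\partial_t\ln(\kappa/\kappa_2)|+\big|\partial_t\big(\kappa_2(w-w_2)\big)\big|\le Cv_*e^{-t/2}.
\]
Both differences vanish at $t=0$. For small $v_*$ this improves the bootstrap assumption and proves the stated bounds. These bounds keep $r$ and $\Omega$ between positive constants on the compact strip, and they bound the first derivatives of $r$ and $\psi$. So the local solution of the characteristic problem continues to the whole strip.
\end{proof}

Choose $t_0\in[T-2,T]$ such that $\mu_2<1$ on $[0,t_0]$. Set $u_0=-e^{t_0}$ and $v_1=-v_*$, and continue $\Ci$ through the flat region to the center. By \eqref{ray}, $\pv r>0$ in the whole strip. By \eqref{mass}, $m\ge0$. After a translation of $u$, we thus have admissible data whose development covers $\R$ and has $\pv r>0$.

We now compute their size. For $t_*\le t\le T-2$ we have $\kappa_2=c_1\sqrt t$ with $c_1$ universal. On $[T-2,T]$, $\kappa_2$ grows by a factor $e^Z$, where $0\le Z\le C(\gamma^2+T^{-1})$. By Lemma \ref{back},
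\begin{equation}\label{h0}
c\sqrt Te^{-T}\le h_0\le C\sqrt Te^{-T},\qquad \Theta(h_0)=\tfrac12T-\tfrac12\ln T+O(1),
\end{equation}
and $|w-w_2|\le C/\sqrt T$ on $\Co$. By \eqref{ode} and \eqref{qode},
\[
\int_0^{T-2}\mu_2\,dt\le\int_0^{T-2}(q_2^2+k_0^2)dt\le\tfrac12\ln T+C .
\]
The real part of the last equation in \eqref{ode} is
\begin{equation}\label{rew}
(\kappa\re w)'=\kappa\big((1-\mu)k+\e Q\big),
\end{equation}
and both terms on the right are nonnegative. Since $\kappa_2k=c_1/\sqrt2$ on $[t_*,T-2]$, we obtain
\begin{equation}\label{wstar}
\re w_2(T-2)\ge w_*:=\frac{T-\frac12\ln T-C}{\sqrt{2T}},\qquad w_*^2\ge\Theta(h_0)-C .
\end{equation}
Finally, \eqref{ode} shows that
\begin{equation}\label{Qlow}
q_2\ge cN\gamma,\qquad \e Q_2\ge cN^2\gamma\qquad\text{for }T-1\le t\le T .
\end{equation}

\subsection{Filling in the center}
For part (a) we take $N=\gamma=0$ and subtract the constant $i$ from $\psi$. The field is then real and $Q=0$. We use the local existence theorem of \cite[Theorem 1]{C86}, with time reversed and the data cut off at large $r$. It says the following. If $\beta=\partial_r(r\psi)$ is a $C^1$ function of $r\in[0,r_0]$ on an incoming cone, then there is a unique classical solution to its past, with a regular center and $\pu r<0<\pv r$. Its lifespan, in proper time at the center, is bounded below in terms of upper bounds for $r_0$ and $\|\beta\|_{C^1}$.

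\begin{lemma}\label{center}
For $N=\gamma=0$, the solution extends as a classical solution with a regular center to the whole past domain of dependence of $\{v=0,\ r\le e^T\}$. It satisfies $\mu\le\frac1{100}$.
\end{lemma}
\begin{proof}
Normalize $v$ by $\kappa=1$ at the center, so that $2v$ is proper time there and $\kappa\ge1$ everywhere. We have $\beta=\psi+\zeta$. Let $B=-\Lb\beta=r\partial_r\beta$. Along each incoming cone,
\[
r\zeta=\int_0^rB\,dr,\qquad r\mu=\int_0^r(1-\mu)\zeta^2dr .
\]
By \eqref{eqs}, $L\beta=-\mu\zeta$ and $[L,\Lb]=(1-2\mu)\Lb+(1-\zeta^2)L$. Using also $\Lb\zeta=\zeta-B$, we find for every $\theta$ that
\begin{equation}\label{B}
L(r^{-\theta}B)=\big(1-3\mu-\theta(1-\mu)\big)r^{-\theta}B+r^{-\theta}\zeta(3\mu-\zeta^2).
\end{equation}
Put $\rho=\min\{1,\sqrt r\}$. On $v=0$ we have $|B|=|k_0+k_0'|\le\rho/10$.

Assume as a bootstrap that $|B|\le\rho/5$. Then $|\zeta|\le\rho/5$, $\mu\le\rho^2/25$ and $|\zeta(3\mu-\zeta^2)|\le\frac3{125}\rho^3$. For $\theta\in\{0,\frac12\}$, the coefficient in \eqref{B} is at least $\frac25$, and the source is at most $\frac3{125}<\frac25\cdot\frac1{10}$. So $|r^{-\theta}B|$ cannot rise above $\frac1{10}$ as $v$ decreases. This gives $|B|\le\rho/10$, which closes the bootstrap and yields $\mu\le\frac1{100}$.

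Along an outgoing ray, $L=(1-\mu)r\,d/dr$. Taking $\theta=1$ in \eqref{B}, we get
\[
\Big|\frac d{dr}\frac Br\Big|\le C\Big(\frac{|B|}r+r^{-1/2}\Big),\qquad \Big|\frac{d\beta}{dr}\Big|\le C .
\]
Hence $\|\beta\|_{C^1}$ is bounded on every incoming cone by a constant depending only on $T$. Since $\pv r=(1-\mu)\kappa\ge\frac12$, the ray $u=-e^T$ reaches the center within $|v|\le2e^T$. Finitely many applications of the local theorem cover the domain.
\end{proof}

\subsection{The proof of Theorem \ref{opt}}

\emph{Parts (a) and (b).} Take $t_0=T$ and $\gamma=c_2N^2/\sqrt T$, where $c_2$ is a small universal constant. By \eqref{qode}, $q_2=o(1)$ and $\mu_2\le\frac18$, so this choice of $t_0$ is allowed. By \eqref{rew}, \eqref{wstar} and \eqref{Qlow},
\[
\re w_2(T)\ge e^{-Z}(w_*+cN^2\gamma).
\]
The right side is comparable to $\sqrt T$, and $|w-w_2|\le C/\sqrt T$. Thus, everywhere on $\Co$,
\[
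|w|^2\ge w_*^2+cN^2\gamma\sqrt T-C\gamma^2T-C\ge\Theta(h_0)+(cc_2-Cc_2^2)N^4-C .
\]
Fix $c_2$ so that the coefficient of $N^4$ is positive. Since $\eta_0\ge\xi_0/(1+\delta_0)$ and $\delta_0$ is exponentially small, we obtain
\[
\eta_0\ge h_0\big(\Theta(h_0)+cN^4-C\big).
\]
By Lemma \ref{back}, $\Lambda=1+(1+\frac1{4\pi})N^2+o(1)$. This proves (b).

For (a), take $N=0$. Since $\frac12h_0\le\delta_0\le h_0$, we also have $\eta_0\ge\delta_0(\Theta(\delta_0)-C)$. Lemma \ref{center} supplies the interior, and by uniqueness it agrees with the solution in the strip. A real solution with $A=0$ solves the system for every $\e$. After a rescaling, $\Lambda\le2$.

\emph{Part (c).} Take $\gamma=C_3/N$, where $C_3$ is universal and so large that \eqref{Qlow} gives $q_2\ge2$ on $[T-1,T]$. Let $N\ge5C_3$. On that interval $\mu_2'\ge3$ as long as $\mu_2\le1$, while $\mu_2\le\frac18$ on $[0,T-2]$. So $\mu_2$ first reaches $1$ at some time in $(T-2,T)$. Choose $t_0$ just before this time, with $0<1-\mu_2(t_0)\le e^{-T}$. Then $\Lambda\le CN^2$.

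Let $W=|w_2(t_0)|^2$. By \eqref{rew} and \eqref{wstar}, $W\ge(\frac12-o(1))e^{-2Z}T$. On $\Co$ the charge ratio $q$ is bounded and $|w|^2=(1+o(1))W$. So \eqref{eqs} gives $\partial_\tau\mu=(1+o(1))W$. Integrating twice from $v_2$ and using \eqref{h0}, we find
\[
\delta_0=\int(1-\mu)d\tau=\big(\tfrac12+o(1)\big)Wh_0^2,\qquad \eta_0\ge(1-o(1))Wh_0 .
\]
By \eqref{poly} and \eqref{h0}, $\delta_0\to0$ and $\ln\frac1{\delta_0}\le2T$. Therefore
\[
\frac{\eta_0^2}{\delta_0}\ge(2-o(1))W\ge\big(\tfrac12-o(1)\big)e^{-C/N^2}\ln\frac1{\delta_0}.
\]
Choosing $N$ large in terms of $\varepsilon$ completes the proof. \qed

\section{Appendix}

\subsection{A criterion with explicit constants}
If one gives up the optimal leading constant, the equation for $w$ can simply be integrated along each incoming ray. The use of the factor $\kappa$ to compensate for the growth of $\psi$ is an idea of \cite{AT}.

\begin{theorem}
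For admissible data with $h_0<1$, a trapped surface forms in $\R$ if
\[
\sqrt{\xi_0/h_0}>\sqrt2+\sqrt{\ln(1+1/h_0)}+|\e|\sup_{\Co}\sqrt{2mr}\,\big(1+\sqrt{4\pi}\,|\phi|\big).
\]
In particular, by \eqref{basic}, $\eta_0\ge Ch_0(\ln\frac1{h_0}+\Lambda)$ is sufficient.
\end{theorem}
\begin{proof}
Suppose that there is no trapped surface. Fix $v$, let a subscript $0$ denote the value at $(u_0,v)$, and parametrize the incoming ray by $t=\ln(r_0/r)$. By \eqref{eqs} and \eqref{mass},
\[
\int\kappa|\zeta|^2dt\le\kappa_0,\qquad \int rq^2dt\le2m_0,
\]
and
\[
\frac d{dt}\big(\sqrt\kappa|\psi|\big)\le\sqrt\kappa|\zeta|,\qquad \frac d{dt}\big(\sqrt\kappa|w|\big)\ge-\sqrt\kappa|\zeta|-|\e|r|q|\sqrt\kappa|\psi| .
\]
Hence $\int_0^t\sqrt\kappa|\zeta|\le\sqrt{\kappa_0t}$ and $\sqrt\kappa|\psi|\le\sqrt{\kappa_0}(|\psi_0|+\sqrt t)$. Since $r=r_0e^{-t}$, the Cauchy-Schwarz inequality gives
\[
\sqrt{\kappa_0}\,|w_0|\le\sqrt\kappa\,|w|+\sqrt{\kappa_0}\Big(\sqrt t+|\e|\sqrt{2m_0r_0}\,(1+|\psi_0|)\Big).
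\]
Let $V=\int\kappa_0dv=h_0r_1(u_0)$, and choose $u$ with $r_1(u)=V$. There $t\le\ln(1+1/h_0)$ on every ray, and
\[
\int\kappa|w|^2dv\le2m_2\le r_2\le r_1+V=2V .
\]
Take the $L^2(dv)$ norm of the preceding inequality and divide by $\sqrt V$. The result contradicts the hypothesis.
\end{proof}

\end{document}
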